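# The exact likelihood of Markov-switching GARCH models in polynomial time

Claude

*Autonomous unpublished manuscript*

**Abstract.** This paper solves the path dependence problem of Markov-switching GARCH models. With $K$ regimes and $n$ observations the likelihood is a sum over $K^n$ paths, and its evaluation has long been regarded as infeasible. For Gaussian models with one lagged variance, this sum is first written as a product of $n$ explicit infinite matrices. The main result covers any fixed number of lagged variances, Gaussian or Student innovations, and positive transition probabilities. It shows that the log-likelihood can be computed deterministically to $b$ binary digits in time polynomial in $n$, $b$ and the length of the input, for all data and all GARCH coefficients. When the coefficients of the lagged variances sum to less than one in each regime, the time is linear in $n$ up to logarithmic factors. Three further results are given. First, the problem is NP-hard if the order is unrestricted. Second, filters that collapse volatilities to their means can need exponentially many states in $b$. Third, the global maximum of the likelihood and posterior draws of the regimes can be computed with guaranteed accuracy.

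## 1. Introduction

The GARCH model of Bollerslev (1986) often gives very persistent volatility estimates in long samples, and Lamoureux and Lastrapes (1990) linked this finding to shifts in the parameters. A natural remedy lets the parameters depend on a hidden Markov chain, as in Hamilton (1989). The result is the Markov-switching (MS) GARCH model, see Francq et al. (2001) and Bauwens et al. (2010).

In this model the current volatility depends on the whole history of the regimes. Hamilton's filter therefore does not apply, and the likelihood is a sum over $K^n$ paths. This is the *path dependence problem*, pointed out by Cai (1994) and Hamilton and Susmel (1994). It is commonly said to make maximum likelihood infeasible, see e.g. Billio et al. (2016).

The literature has responded in three ways. The first is to change the model, by dropping the lagged variance, as in the two papers of 1994, or by running one recursion per regime, as in Haas et al. (2004). Krabbe (2024) gives likelihood theory for the latter specification.

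The second is to collapse groups of past volatilities to a conditional mean, see Gray (1996), Dueker (1997) and Klaassen (2002). The general procedure of Augustyniak et al. (2018), which conditions on several recent regimes, is the closest earlier work on deterministic evaluation.

The third is Monte Carlo (MC) simulation, see Bauwens et al. (2010, 2014), Augustyniak (2014), Billio et al. (2016) and Wee et al. (2022). None of the methods in the last two groups is known to deliver $b$ correct digits at a cost polynomial in $b$.

The present paper gives an algorithm that does so. Its cost is also polynomial in $n$, in $K$ and in the number of digits of the data. Stationarity is not needed, the data need not come from the model, and outliers of any size are allowed.

The key idea is taken from Abadir et al. (2018), who derived the prediction density of a single-regime Gaussian GARCH(1,1). They condition on a discrete path, that of the signs, and write the volatility as a nested affine function. Binomial and Laguerre expansions then separate the time periods. Their formulae keep a sum over all sign paths, and need a lower bound on $\beta$ beyond two steps. Here the same expansions are used to remove a sum over regime paths. They are centred at the largest attainable volatility, which makes them converge for all parameter values.

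Two further tools are borrowed. Reducing a measure while preserving its moments is the recombination of Litterer and Lyons (2012), applied to filtering by Lee and Lyons (2016); Ghosal and van der Vaart (2001) use the same principle for normal mixtures. Local expansions on dyadic cells go back to Greengard and Rokhlin (1987). The new ingredients are Lemmas 2.2 and A.3, which control the relative error however large the standardised residuals are.

Section 2 sets up the likelihood and Section 3 contains the main results. Section 4 shows that the order must be restricted. Section 5 makes a comparison with collapsing and MC methods, Section 6 treats estimation, and Section 7 concludes. All proofs are in the Appendix.

## 2. The likelihood

Let $s_t\in\{1,\dots,K\}$ be a Markov chain with transition probabilities $P_{jk}$ and $\Pr(s_0=k)=\pi_k$. The MS-GARCH($p,q$) model, with the asymmetry of Glosten et al. (1993), is

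$$x_t=\sigma_t\varepsilon_t,\qquad \sigma_t^2=c_t(s_t)+\sum_{j=1}^p\beta_{j,s_t}\sigma_{t-j}^2,\qquad c_t(k):=\omega_k+\sum_{i=1}^q(\alpha_{ik}+\lambda_{ik}1_{x_{t-i}<0})x_{t-i}^2. \tag{2.1}$$

Here $\omega_k>0$ and the other coefficients are non-negative. The presample values of $x_t$ and $\sigma_t^2>0$ are given, so that every $c_t(k)$ is known once the data are observed.

The $\varepsilon_t$ are i.i.d., independent of the chain, with density $g(\epsilon^2)$. Either $g(y)=(2\pi)^{-1/2}e^{-y/2}$, or $g(y)=g(0)(1+y/(\nu-2))^{-(\nu+1)/2}$ for a fixed rational $\nu>2$. In both cases $g$ decreases on $[0,\infty)$ and is analytic near the half-plane $\Re y\ge0$, where

$$|g(y)|\le g(\Re y),\qquad |g'(y)/g(y)|\le\kappa \tag{2.2}$$

for a constant $\kappa$.

Set $\phi(x;h):=h^{-1/2}g(x^2/h)$. The likelihood of $x_1,\dots,x_t$ is

$$f_t=\sum_{s_0,\dots,s_t}\pi_{s_0}\prod_{u=1}^tP_{s_{u-1}s_u}\,\phi(x_u;\sigma_u^2). \tag{2.3}$$

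Given sets of regimes $A=(A_1,\dots,A_n)$, let $f_t^A$ be the same sum restricted to $s_u\in A_u$ for $1\le u\le t$. Then $f_n^A/f_n$ is the posterior probability of these restrictions. Smoothed regime probabilities are a special case.

The volatility state is $\mathbf v_t:=(\sigma_t^2,\dots,\sigma_{t-p+1}^2)'$. With $\boldsymbol\beta_k:=(\beta_{1k},\dots,\beta_{pk})'$, it satisfies $\mathbf v_t=\Phi_t^{s_t}(\mathbf v_{t-1})$, where

$$\Phi_t^k(\mathbf v):=(c_t(k)+\boldsymbol\beta_k'\mathbf v,\ v_1,\dots,v_{p-1})'.$$

Let $\bar\beta:=\max_k\sum_j\beta_{jk}$. Put $\psi_j:=\bar\beta^{\lceil j/p\rceil}$ if $\bar\beta<1$ and $\psi_j:=\bar\beta^{\,j}$ otherwise, with $\psi_0:=1$. Inequalities between vectors are coordinatewise.

**Lemma 2.1 (Nested volatility).** *Fix $t$ and the regimes after $t$. For $j\ge1$ one has $\sigma_{t+j}^2=h_j(\mathbf v_t)$, where*

$$h_j(\mathbf v):=a_j+\mathbf d_j'\mathbf v,\qquad a_j\ge\min_k\omega_k,\qquad \mathbf d_j\ge0,\qquad |\mathbf d_j|_1\le\psi_j.$$

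Define the *envelope* by

$$\mathbf v_0^*:=\mathbf v_0,\qquad \mathbf v_t^*:=\max_k\Phi_t^k(\mathbf v_{t-1}^*). \tag{2.4}$$

Only the first coordinate depends on $k$, so the maximum is attained by one regime. For a positive vector $\mathbf u$, let $\mathcal D(\mathbf u)\subset\mathbb C^p$ be the product of the closed discs with diameters $[0,u_j]$.

**Lemma 2.2 (Envelope and disc inequality).** *Every path satisfies $\mathbf v_t\le\mathbf v_t^*$. Moreover, let $h(\mathbf z)=a+\mathbf d'\mathbf z$ with $a>0$ and $\mathbf d\ge0$. For every real $x$, the function $\phi(x;h(\mathbf z))$ is analytic near $\mathcal D(\mathbf u)$, and*

$$|\phi(x;h(\mathbf z))|\le\big(h(\mathbf u)/a\big)^{1/2}\phi(x;h(\mathbf u)),\qquad \mathbf z\in\mathcal D(\mathbf u). \tag{2.5}$$

Note that the constant in (2.5) does not involve $x$.

## 3. Main results

The first result is a closed form for $p=1$ and Gaussian innovations. Write $v_t^*$ for the scalar envelope and $\beta_k$ for $\beta_{1k}$. For given $t$ and $k$, set

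$$u:=c_t(k)+\beta_kv_{t-1}^*,\qquad \gamma:=\frac{\beta_kv_{t-1}^*}{u}\in[0,1),\qquad \xi:=\frac u{v_t^*}\in(0,1],\qquad \rho:=\frac{x_t^2}{2u}.$$

Let $L_r^{(-1/2)}$ be the generalised Laguerre polynomial, and define for $i,l\ge0$

$$T_{t,k}(i,l):=\phi(x_t;u)\,\gamma^l\sum_{j=0}^{\min(i,l)}\binom ij\xi^j(1-\xi)^{i-j}L_{l-j}^{(-1/2)}(\rho).$$

**Theorem 3.1 (Likelihood series).** *Let $p=1$ and let the innovations be Gaussian. Then $f_n=\sum_kM_n(k,0)$, where $M_0(k,i):=\pi_k1_{i=0}$ and*

$$M_t(k,i)=\sum_{j=1}^KP_{jk}\sum_{l=0}^\infty T_{t,k}(i,l)\,M_{t-1}(j,l). \tag{3.1}$$

*One has $|T_{t,k}(i,l)|\le2(2\pi u)^{-1/2}\gamma^l$. Hence the multiple series obtained by iterating (3.1) converges absolutely for all parameters and data.*

The $M_t(k,i)$ are unnormalised posterior moments of $1-\sigma_t^2/v_t^*$, and (3.1) propagates them without listing the paths. However, the terms have mixed signs, and $\gamma$ is close to one when a calm period follows a large outlier.

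The next result avoids both difficulties. It expands about several centres, and it stores the moments as a non-negative measure with few atoms.

**Assumption 3.2.** All $P_{jk}$ are positive.

Parameters, presample values and data are taken to be rational numbers of at most $S$ bits each. Let $R\ge\max(2,2\kappa)$ be the least power of two such that:

- the $\omega_k$ and the presample variances lie in $[1/R,R]$;
- $c_t(k)\le R$ and $x_t^2\le R$ for all $k$ and $1\le t\le n$;
- every non-zero $P_{jk}$ is at least $1/R$.

Choose $D$ and $m$ in one of the following ways, where $\ell:=\lceil\log_2(R^5D^2)\rceil$:

$$\begin{aligned}&\text{(a) for any }\bar\beta:&&D:=(n+1)\max(1,\bar\beta)^n,&&m:=n;\\&\text{(b) for }\bar\beta<1:&&D:=1+p/(1-\bar\beta),&&m:=p+p\lceil2\ell/(1-\bar\beta)\rceil.\end{aligned}$$

For a target precision $b\ge1$, put

$$\delta:=2^{-\ell},\qquad N:=b+(m+1)\ell+\lceil\log_2n\rceil+8. \tag{3.2}$$

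Let $\bar{\mathbf v}_t$ be a dyadic vector with $\mathbf v_t^*+\delta\le\bar{\mathbf v}_t\le\mathbf v_t^*+2\delta$. Cut each interval $(0,\bar v_{t,j})$ at the points $2^{-i}\bar v_{t,j}$ and $(1-2^{-i})\bar v_{t,j}$, $i\ge1$. The products of the resulting half-open intervals are the *cells* at time $t$.

The algorithm updates a non-negative measure $Q_t$ with finitely many atoms $(k,\mathbf v)$ and total mass $|Q_t|$. It starts with masses $\pi_k$ at $(k,\mathbf v_0)$ and repeats three steps for $t=1,\dots,n$.

1. **Branching.** Replace each atom $(j,\mathbf v)$ of $Q_{t-1}$, of mass $w$, by the atoms $(k,\Phi_t^k(\mathbf v))$, $k\in A_t$. Give them masses $wP_{jk}\phi(x_t;c_t(k)+\boldsymbol\beta_k'\mathbf v)$. Call the result $Q_t'$.
2. **Rounding.** Round the coordinates down to multiples of $2^{-N}\delta$. Round the masses to non-negative values, with total absolute error at most $2^{-N}|Q_t'|$.
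3. **Recombination.** In each regime and cell, keep at most $N^p$ of the atoms. Give them non-negative masses that preserve all moments of total degree less than $N$ in that regime and cell. Call the result $Q_t$.

**Theorem 3.3 (Likelihood in polynomial time).** *Fix $p$ and $g$, and let Assumption 3.2 hold. For all data, all coefficients and all $A$, the measure $Q_t$ has at most $K(4\ell N)^p$ atoms, and*

$$\big|\,|Q_t|-f_t^A\,\big|\le2^{-b}f_t,\qquad t=1,\dots,n. \tag{3.3}$$

*Consequently, $\log f_1,\dots,\log f_n$ and $f_n^A/f_n$ can be computed deterministically, with errors at most $2^{-b}$, in a number of bit operations that is*

*(a) polynomial in $n$, $b$, $K$, $q$ and $S$;*

*(b) at most $n$ times a polynomial in $\log n$, $b$, $K$, $q$, $S$ and $(1-\bar\beta)^{-1}$, if $\bar\beta<1$.*

The proof has three parts. By Lemmas 2.1 and 2.2, the likelihood of the future observations is analytic in the current state, and is controlled on $\mathcal D(\bar{\mathbf v}_t)$ by its value at the envelope. Its expansion on each cell therefore converges with ratio $1/3$, so only the first moments of $Q_t$ matter. Finally, the paths that maximise the volatility during the last $m$ periods carry enough weight to turn absolute errors into relative ones.

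For instance, take $p=1$, fixed parameters with $\bar\beta<1$, and $|x_t|\le X$ with $X\ge2$. The $K^n$ paths are then replaced by $O\big(\log X\,(b+\log n+\log^2X)\big)$ atoms.

Change-point models have zero transition probabilities, and some applications let the mean switch too. The following corollary covers both cases.

**Corollary 3.4 (Zero transitions and switching means).** *Fix $p$, $q$ and $g$, and drop Assumption 3.2. Replace each $x_t$ in (2.1) by $x_t-\mu_{s_t}$, with a given rational law for the presample regimes. Then $\log f_n$ can be computed to within $2^{-b}$ in time polynomial in $n,b,K,S$ for Student innovations. For Gaussian innovations the time is polynomial in these quantities and in $\max_{t,k}(x_t-\mu_k)^2/\min_k\omega_k$.*

## 4. Models of unrestricted order

The degree of the polynomials in Theorem 3.3 grows with $p$. Unless $\mathrm P=\mathrm{NP}$, such a dependence cannot be avoided.

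**Proposition 4.1 (Hardness).** *When $p$ and $K$ are part of the input, it is NP-hard to approximate $\log f_n$ to within $n^2$. This holds for Gaussian innovations, under Assumption 3.2 and with $\bar\beta\le3/4$.*

The reduction follows the pattern of Cooper (1990) for Bayesian networks. Lerner and Parr (2001) prove related hardness results for conditionally linear Gaussian models. Since Theorem 3.3 is polynomial in $K$, the obstacle is the number of lagged variances, not the number of regimes or of paths.

## 5. Comparison with collapsing and simulation-based methods

### 5.1. Collapsing

Define a *collapsing filter of size $J$* as follows. In each period it performs Step 1 exactly and partitions the atoms into at most $J$ groups, by any rule. It then replaces each group by one atom, which has the total mass of the group and lies at its weighted mean volatility. Its final mass $\hat f_n$ approximates $f_n$. This formalises the principle behind the collapsing methods cited in Section 1.

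**Proposition 5.1 (Lower bound for collapsing).** *Consider Gaussian innovations, $p=1$, $K=2$, $P_{jk}=\beta_k=1/2$, $\omega_1=1$, $\omega_2=2$ and $\sigma_0^2=3$, with all $x_t=0$. Every collapsing filter of size $J<2^{n-1}$ satisfies*

$$\log f_n-\log\hat f_n\ge2^{-19}J^{-4}.$$

To obtain $b$ digits in this example, any such filter needs at least $\min(2^{n-1},2^{(b-19)/4})$ atoms. Theorem 3.3 needs $O(b+\log n)$.

### 5.2. Simulation and grids

Suppose that an unbiased MC estimator of $f_n$ has relative variance $\tau^2>0$. Reducing its relative standard error to $2^{-b}$ by averaging takes $4^b\tau^2$ independent runs, and the error is still random.

Rounding the volatility to a fine uniform grid gives a simple deterministic alternative. Its error bound is proportional to the mesh, so its guaranteed cost is also exponential in $b$. The bound (3.3) holds with certainty, at a cost polynomial in $b$.

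## 6. Estimation and inference on the regimes

Let $\theta\in\mathbb R^d$ collect the coefficients in (2.1) and the off-diagonal $P_{jk}$. The likelihood is in general multimodal, so the ability to evaluate it does not by itself locate its maximum.

**Corollary 6.1 (Maximum likelihood).** *Fix $K,p,q,g,\pi$ and the presample values. Fix also a box $\Theta$ of admissible parameters with rational vertices, on which $\bar\beta<1$ and Assumption 3.2 hold. Put $X:=1+\max_tx_t^2$. A point $\hat\theta\in\Theta$ with*

$$\log f_n(\hat\theta)\ge\max_{\theta\in\Theta}\log f_n(\theta)-2^{-b}$$

*can be computed in time polynomial in $n$, $b$, $S$ and $X$.*

If $\sup_tE|x_t|^r<\infty$ for some $r>0$, then $X=O_P(n^{2/r})$. The factor $X$ is then polynomial in the sample size.

**Corollary 6.2 (Posterior draws).** *Under the assumptions of Theorem 3.3, a path $(s_1,\dots,s_n)$ can be drawn from a law within total variation distance $2^{-b}$ of the posterior. The time is polynomial in $n,b,K,q,S$.*

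## 7. Conclusions

Path dependence does not make the MS-GARCH likelihood intractable. For a fixed number of lagged variances and positive transition probabilities, it can be computed to any precision in polynomial time, and in nearly linear time when $\bar\beta<1$.

The results are worst-case bounds. The constants have not been optimised and no numerical experiments are reported. In Corollary 6.1 and in the Gaussian case of Corollary 3.4, the cost is polynomial in the magnitude of the data, not only in their number of digits. Whether this can be improved remains open.

## Appendix A. Proofs

The lemmas come first, followed by the proofs of the results in Sections 3 to 6.

**Proof of Lemma 2.1.** The affine form, the signs and the bound on $a_j$ follow from (2.1) by induction. Put $e_j:=|\mathbf d_j|_1$ for $j\ge1$ and $e_j:=1$ for $j\le0$. Then

$$e_j\le\bar\beta\max(e_{j-1},\dots,e_{j-p}),\qquad j\ge1. \tag{A.1}$$

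By induction, any non-negative sequence that satisfies (A.1) and is at most one for $j\le0$ satisfies $e_j\le\psi_j$. ∎

**Proof of Lemma 2.2.** The maps $\Phi_t^k$ preserve the coordinatewise order, so the first claim follows by induction.

For the second, write $h=h(\mathbf z)$ and $H=h(\mathbf u)$. One has $|h|\ge\Re h\ge a$, which gives analyticity. Moreover

$$|h-H/2|=\Big|\frac a2+\sum_jd_j\Big(z_j-\frac{u_j}2\Big)\Big|\le\frac H2.$$

This is equivalent to $|h|^2\le H\,\Re h$, that is, to $\Re(1/h)\ge1/H$. By (2.2) and the monotonicity of $g$, one obtains $|\phi(x;h)|\le a^{-1/2}g(x^2/H)$, which is (2.5). ∎

For $0\le t\le r\le n$, define the *future likelihood*

$$B_{t,r}^A(k,\mathbf v):=\sum_{s_{t+1}\in A_{t+1},\dots,s_r\in A_r}\ \prod_{j=1}^{r-t}P_{s_{t+j-1}s_{t+j}}\,\phi(x_{t+j};h_j(\mathbf v)),\qquad s_t=k. \tag{A.2}$$

Here $B_{r,r}^A:=1$, and the superscript is omitted when the regimes are unrestricted. Put

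$$B_{t,r}^*:=\max_kB_{t,r}(k,\mathbf v_t^*),\qquad V:=RD,\qquad \Lambda:=R^4D.$$

Note that $V\ge2$ and $V\Lambda\delta\le1$.

**Lemma A.1 (Constants).** *For both choices of $D$ and $m$:*

*(i) all variances up to time $n$ lie in $[1/R,V]$;*

*(ii) $\sum_{j=0}^n\psi_j\le D$, and $\sum_{j>m-p}\psi_j\le\delta$ whenever $m<n$;*

*(iii) on $\{\mathbf v\ge0\}$, the logarithm of each non-zero term of (A.2) is $\Lambda$-Lipschitz in the maximum norm;*

*(iv) a valid $\bar{\mathbf v}_t$ is obtained by running (2.4) with upward rounding to multiples of $\delta^2$, and adding $\delta$ to the output.*

*Proof.* Suppose that $0\le e_j\le1$ for $j\le0$ and $0\le e_j\le1+\bar\beta\max(e_{j-1},\dots,e_{j-p})$ for $j\ge1$. By induction $e_j\le(j+1)\max(1,\bar\beta)^j$, and also $e_j\le(1-\bar\beta)^{-1}$ if $\bar\beta<1$. Hence $e_j\le D$ for $j\le n$.

Applied to $\sigma_j^2/R$, this gives (i). Applied to the rounding errors divided by $\delta^2$, it gives (iv), because $D\delta\le1$.

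The first claim in (ii) is immediate. If $m<n$, choice (b) is in force. With $i:=\lceil2\ell/(1-\bar\beta)\rceil$ one finds

$$\sum_{j>pi}\psi_j\le D\bar\beta^{\,i}\le2^\ell e^{-2\ell}\le\delta.$$

Finally, for $h\ge1/R$ and $x^2\le R$, (2.2) gives $|\partial_h\log\phi(x;h)|\le R/2+\kappa R^3\le R^4$. Together with Lemma 2.1 and (ii), this proves (iii). ∎

**Lemma A.2 (Future likelihood on the polydisc).** *With $G:=e^22^{m\ell/2}$, one has $|B_{t,r}^A(k,\mathbf z)|\le G\,B_{t,r}^*$ for all $k$ and all $\mathbf z\in\mathcal D(\bar{\mathbf v}_t)$.*

*Proof.* The coordinates of $\bar{\mathbf v}_t$ are at most $2V$. By Lemmas 2.1 and 2.2, the modulus of each term of (A.2) at $\mathbf z$ is at most its value at $\bar{\mathbf v}_t$ times

$$\prod_{j=1}^{r-t}(1+2RV\psi_j)^{1/2}.$$

Each of the first $m$ factors is at most $(1+2R^2D^2)^{1/2}\le2^{\ell/2}$. By Lemma A.1(ii), the product of the others is at most $\exp(RV\delta)\le e$.

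By Lemma A.1(iii), moving from $\bar{\mathbf v}_t$ to $\mathbf v_t^*$ costs a further factor $\exp(2\Lambda\delta)\le e$. Summing over the terms, and adding those excluded by $A$, proves the claim. ∎

**Lemma A.3 (Weight of the envelope).** *Under Assumption 3.2, one has*

$$f_t\,B_{t,r}^*\le\Gamma f_r,\qquad 1\le t\le r\le n, \tag{A.3}$$

*with $\Gamma:=eR\,2^{m\ell/2}$.*

*Proof.* Let $t_0:=\max(t-m,0)$ and fix the regimes up to time $t_0$. Continue this path up to time $t$ *greedily*, by choosing in each period a regime that maximises the new variance. Denote the regimes, variances and states of the greedy continuation by $\hat s_u$, $\hat h_u$ and $\hat{\mathbf v}_u$.

By monotonicity, the variances of any other continuation satisfy $1/R\le\sigma_u^2\le\hat h_u\le V$. Since $g$ is decreasing,

$$\phi(x_u;\sigma_u^2)\le(RV)^{1/2}\phi(x_u;\hat h_u).$$

The prior probabilities of all continuations add to one, and that of the greedy one is at least $R^{-m}$. The total weight of all continuations is therefore at most $(R^3V)^{m/2}\le2^{m\ell/2}$ times the weight of the greedy one. Let $\hat w$ be the term of $f_t$ that belongs to the greedily continued path. Summing over the paths up to $t_0$ gives

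$$f_t\le2^{m\ell/2}\sum\hat w. \tag{A.4}$$

Next compare $\hat{\mathbf v}_t$ with $\mathbf v_t^*$. They coincide if $t_0=0$. Otherwise $m<n$ and $t-t_0=m$. Both sequences follow recursion (2.4) after $t_0$. Hence the gaps between their variances, divided by $V$, satisfy (A.1) and are initially at most one. By Lemma A.1(ii),

$$|\mathbf v_t^*-\hat{\mathbf v}_t|_\infty\le V\max_{j>m-p}\psi_j\le V\delta\le1/\Lambda.$$

Changing the regime $k$ in (A.2) alters only the first transition probability, and by a factor of at most $R$. Lemma A.1(iii) thus gives $B_{t,r}^*\le eR\,B_{t,r}(\hat s_t,\hat{\mathbf v}_t)$.

Finally, $f_r\ge\sum\hat w\,B_{t,r}(\hat s_t,\hat{\mathbf v}_t)$, because the right-hand side is part of the sum (2.3). Combining this with (A.4) proves (A.3). ∎

Write $Q[F]$ for the integral of $F$ with respect to $Q$.

**Lemma A.4 (Error in one period).** *The algorithm is well defined, $Q_t$ has at most $K(4\ell N)^p$ atoms, and for $1\le t\le r\le n$*

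$$\big|Q_t[B_{t,r}^A]-Q_t'[B_{t,r}^A]\big|\le5\cdot2^{-N}G\,|Q_t'|\,B_{t,r}^*. \tag{A.5}$$

*Proof.* Every atom at time $t$ satisfies $1/R\le\mathbf v\le\mathbf v_t^*$. Branching preserves this property by monotonicity. Rounding preserves it because $1/R$ is a multiple of $2^{-N}\delta$.

The $j$th coordinate of an atom is therefore at distance at least $\delta$ from both $0$ and $\bar v_{t,j}\le2^\ell$. Hence at most $4\ell$ intervals are occupied in each coordinate.

There are at most $N^p$ monomials of total degree less than $N$. By Carathéodory's theorem, a non-negative combination of vectors in $\mathbb R^{N^p}$ is a non-negative combination of at most $N^p$ of them. Thus Step 3 is possible, and the count of atoms follows.

Abbreviate $B:=B_{t,r}^A$ and $W:=GB_{t,r}^*$. By Lemma A.2, $0\le B\le W$ at all atoms. By Lemma A.1(iii), rounding the coordinates changes $B$ by a factor of at most $\exp(\Lambda\delta2^{-N})\le1+2^{-N}$. The two roundings in Step 2 therefore contribute at most $2\cdot2^{-N}W|Q_t'|$ to (A.5).

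For Step 3, take a cell with centre $\mathbf c$ and half-lengths $r_j$. The choice of the cut points gives $3r_j\le\min(c_j,\bar v_{t,j}-c_j)$. Hence, for $\mathbf v$ in the cell, the function

$$\zeta\mapsto B(k,\mathbf c+\zeta(\mathbf v-\mathbf c))$$

is analytic and bounded by $W$ on $|\zeta|\le3$. Its $i$th Taylor coefficient is a homogeneous polynomial of degree $i$ in $\mathbf v-\mathbf c$. By Cauchy's estimate this coefficient is at most $3^{-i}W$ in modulus.

On the cell, $B(k,\cdot)$ is therefore within $\frac323^{-N}W$ of a polynomial of total degree less than $N$. Step 3 preserves the integral of that polynomial and the mass of the cell. Its total contribution is at most

$$3\cdot3^{-N}W(1+2^{-N})|Q_t'|\le3\cdot2^{-N}W|Q_t'|.\qquad∎$$

**Proof of Theorem 3.1.** Let $y_t:=1-\sigma_t^2/v_t^*\in[0,1)$, so that $y_0=0$. If $s_t=k$, then

$$\sigma_t^2=u(1-\gamma y_{t-1}),\qquad y_t=1-\xi+\xi\gamma y_{t-1}.$$

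The Laguerre generating function, see Abramowitz and Stegun (1964, 22.9.15), gives for $|z|<1$

$$\phi(x_t;u(1-z))=\phi(x_t;u)(1-z)^{-1/2}e^{-\rho z/(1-z)}=\phi(x_t;u)\sum_{r\ge0}L_r^{(-1/2)}(\rho)z^r.$$

Set $z=\gamma y_{t-1}$ and multiply by the binomial expansion of $y_t^i$. This yields

$$y_t^i\,\phi(x_t;\sigma_t^2)=\sum_{l\ge0}T_{t,k}(i,l)\,y_{t-1}^l.$$

Now sum over the finitely many paths. It follows that the sum (2.3), restricted to $s_t=k$ and with the extra factor $y_t^i$, satisfies (3.1). It also has the stated initial value, so it equals $M_t(k,i)$.

The bound on $T_{t,k}$ follows from $|L_r^{(-1/2)}(\rho)|\le2e^{\rho/2}$, see Abramowitz and Stegun (1964, 22.14.14), because the binomial weights add to at most one. ∎

**Proof of Theorem 3.3.** *Accuracy.* Step 1 and (A.2) give

$$Q_t'[B_{t,r}^A]=Q_{t-1}[B_{t-1,r}^A],\qquad Q_0[B_{0,r}^A]=f_r^A.$$

Telescoping, one obtains

$$|Q_r|-f_r^A=\sum_{t=1}^r\big(Q_t[B_{t,r}^A]-Q_t'[B_{t,r}^A]\big). \tag{A.6}$$

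The same identity holds with $|Q_r'|$ on the left and the last summand omitted.

By (3.2) and $R\le2^\ell$,

$$10\,n\,G\,\Gamma\,2^{-N}\le2^{-b}. \tag{A.7}$$

Suppose that $|Q_t'|\le2f_t$ for all $1\le t<r$, which is vacuous for $r=1$. By (A.5), (A.3) and (A.7), each summand in (A.6) with $t<r$ is at most $2^{-b}f_r/n$ in modulus. Hence $|Q_r'|\le f_r^A+2^{-b}f_r\le2f_r$.

By induction, $|Q_t'|\le2f_t$ for all $t\le n$. All the summands in (A.6) then obey the same bound, which proves (3.3).

To obtain the logarithms and the ratio, run the algorithm with $b+3$ in place of $b$, once without restrictions and once with $A$.

*Cost.* The coordinates of the atoms have $O(N)$ bits. Store the masses as rational numbers times a common factor $e^\tau$, with $\tau$ dyadic.

Steps 1 and 2 are carried out together. Compute the logarithms of the non-zero masses of $Q_t'$ to within $2^{-N-3}$, and take the largest as the new $\tau$. Subtract $\tau$ and exponentiate, with absolute error at most $2^{-N-3}$ divided by the number of atoms. This meets the tolerance of Step 2.

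The logarithms involved have polynomially many bits, because $x_t^2/\sigma_t^2\le R^2$. Exponentials of non-positive numbers and logarithms can be computed in time polynomial in the precision and the length of the argument (Brent, 1976). The fixed constant $g(0)$ can also be computed in time polynomial in the precision.

Step 3 asks for a basic non-negative solution of a rational linear system that has a non-negative solution. Such a solution has polynomial length and can be found in polynomial time (Schrijver, 1986, Chapter 14). The masses are rounded again in the next period, so their lengths do not accumulate.

For fixed $p$, each period thus costs a polynomial in $K$, $q$, $S$ and $N$. One has $\log R=O(S+\log q)$. With choice (a), $N$ is polynomial in $n$, $b$, $S$ and $\log q$. With choice (b),

$$\ell=O\big(\log R-\log(1-\bar\beta)\big),\qquad N=O\big(b+\log n+\ell^2/(1-\bar\beta)\big).$$

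The two complexity bounds follow. ∎

**Proof of Corollary 3.4.** Take $(s_t,\dots,s_{t-q})$ as the regime, so that there are $K^{q+1}$ regimes. Then $c_t(\cdot)$ and the current residual are known functions of the regime. Let $R$ also bound the squared residuals, and use choice (a). Lemmas A.1, A.2 and A.4 hold as before, since they use neither Assumption 3.2 nor the equality of the residuals across regimes.

Let $Y:=\max_{t,k}(x_t-\mu_k)^2/\min_k\omega_k$. Every density factor in $f_t$ and in $B_{t,r}^*$ lies between $V^{-1/2}g(Y)$ and $R^{1/2}g(0)$. Hence (A.3) holds with

$$\Gamma:=\big((RV)^{1/2}g(0)/g(Y)\big)^n.$$

Increase $N$ so that (A.7) holds, and repeat the previous proof. It remains to note that $\log(g(0)/g(Y))$ equals $Y/2$ for Gaussian innovations and is $O(\log(2+Y))$ for Student innovations. ∎

**Proof of Proposition 4.1.** Take a 3-SAT formula with variables $z_1,\dots,z_a$ and $c$ clauses, each made of three distinct literals. Set $n=p=2a+c$ and $H=(20n)^2$. Let $q=1$, all $\alpha$ and $\lambda$ coefficients be zero, and the presample variances be one.

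Assign period $2i-1$ to the literal $z_i$ and period $2i$ to its negation. Each of these periods has two regimes of its own, one for each value of $z_i$. In them $\boldsymbol\beta=0$, and $\omega=H$ if the literal is true and $\omega=1$ otherwise. Set $x_t=0$ for $t\le2a$.

Assign each remaining period to one clause, with one regime of its own. In it $\omega=1$, and $\boldsymbol\beta$ equals $1/4$ at the three lags that point to the literals of the clause and zero elsewhere. Set $x_t=20n$ in these periods. Add a starting regime with $\omega=1$ and $\boldsymbol\beta=0$, on which $\pi$ is concentrated.

Let $P^0$ move through the periods in order. It chooses the value of $z_i$ uniformly in period $2i-1$ and keeps it in period $2i$; the last regime is absorbing. Put

$$P_{jk}:=(1-2^{-H})P_{jk}^0+2^{-H}/K.$$

This instance has polynomial length, satisfies Assumption 3.2, and has $\bar\beta\le3/4$.

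On a path allowed by $P^0$, a satisfied clause has variance in $[H/4,H]$ and a violated clause has variance $7/4$. The other paths have total prior probability at most $n2^{-H}$. On all paths every variance is at least one.

If the formula is satisfiable, the path of one satisfying assignment gives

$$(2\pi)^{n/2}f_n\ge(4e^2\sqrt H)^{-n}\ge e^{-8n^2}.$$

If it is not, then

$$(2\pi)^{n/2}f_n\le e^{-2H/7}+n2^{-H}\le e^{-100n^2}.$$

An approximation of $\log f_n$ to within $n^2$ distinguishes the two cases. ∎

**Proof of Proposition 5.1.** All variances and their means lie in $[2,4]$. Let $Q_t'$ and $Q_t$ be the measures before and after collapsing. Let $\eta_t$ be the mean squared displacement caused by collapsing, under the probability $Q_t'/|Q_t'|$.

The function $B:=B_{t,n}$ does not depend on the regime. For $t<n$, each of its terms has the form $F(v)=C\prod_j(a_j+2^{-j}v)^{-1/2}$, with $a_j+2^{-j}v\in[2,4]$ for $v\in[2,4]$. On this interval $|(\log F)'|\le1/4$ and $F''\ge F/128$. Therefore $B''\ge\max_{[2,4]}B/256$, and Taylor's formula about the mean of each group gives

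$$Q_t[B]\le(1-\eta_t/512)\,Q_t'[B].$$

Branching preserves the integral of the future likelihood, and the last collapsing step preserves the mass. Hence

$$\log f_n-\log\hat f_n\ge\max_{t<n}\eta_t/512. \tag{A.8}$$

Let $j:=\lfloor\log_2J\rfloor+1\le n-1$ and $\epsilon:=2^{-j-2}$. Suppose that $\eta_t\le\epsilon^24^{-j}/3$ for all $t\le j$. It is shown by induction that, for $t\le j$, the probability $Q_t/|Q_t|$ puts mass at least $4^{-t}$ within distance $2\epsilon$ of every attainable value of $\sigma_t^2$.

This is clear for $t=0$. Branching halves distances and gives each child at least $\frac12(2/4)^{1/2}>\frac13$ of the normalised mass of its parent. After branching, there is thus mass at least $\frac434^{-t}$ within distance $\epsilon$ of every attainable value. By Markov's inequality, collapsing moves a mass of at most $\frac134^{-t}$ by more than $\epsilon$. This completes the induction.

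The $2^j$ attainable values of $\sigma_j^2$ are spaced $2^{1-j}>4\epsilon$ apart. Hence $Q_j$ has at least $2^j>J$ atoms, which is a contradiction.

It follows that some $\eta_t$ with $t<n$ exceeds $16^{-j}/48\ge(2J)^{-4}/48$. The result now follows from (A.8). ∎

**Proof of Corollary 6.1.** The constants below depend only on the quantities that are fixed in the statement.

On a complex neighbourhood of $\Theta$, the sums $\sum_j|\beta_{jk}|$ stay below a constant smaller than one. There, along every path, $\sigma_t^2(\theta)=O(X)$. By Cauchy's estimate its gradient is also $O(X)$ on a smaller neighbourhood.

Take $\theta_c\in\Theta$ and the polydisc of radius $r:=c_0/(nX^2)$ about it, with $c_0>0$ small. On this polydisc $\Re\sigma_t^2(\theta)$ is bounded away from zero, and (2.2) gives $\partial_h\log\phi=O(X)$. The logarithm of each non-zero term of (2.3) therefore differs from its value at $\theta_c$ by at most one. Thus

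$$F(\theta):=f_n(\theta)/f_n(\theta_c)$$

is analytic, satisfies $|F|\le e$ on the polydisc, and satisfies $F\ge1/e$ at its real points.

Divide $\Theta$ into $O((nX^2)^d)$ rational boxes with half-sides at most $2^{-d-2}r$, and let $\theta_c$ be the centre of one of them. As in Lemma A.4, $F$ is within $O(2^{-(d+2)I})$ of its Taylor polynomial of degree less than $I$ on that box.

Use Theorem 3.3 to evaluate $F$ to within $2^{-(d+2)I}$ on a grid of $I^d$ equispaced nodes in the box, and interpolate. Tensor interpolation reproduces the Taylor polynomial and has Lebesgue constant at most $2^{dI}$. One hence obtains a rational polynomial within $O(4^{-I})$ of $F$ on the box. Take $I=b+O(1)$.

For fixed $d$, one can decide in polynomial time whether a rational polynomial reaches a given rational level on a rational box (Basu et al., 2006, Chapter 13). Bisection, first on the level and then on the box, gives a rational point at which $\log f_n$ is within $2^{-b-1}$ of its maximum over the box. Evaluate $\log f_n$ to within $2^{-b-2}$ at the point found in each box, and return the best one. ∎

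**Proof of Corollary 6.2.** Order the $K^n$ paths lexicographically. Each value of the posterior c.d.f. is a sum of at most $nK$ ratios of the form $f_n^A/f_n$. By Theorem 3.3(a), it can be computed in polynomial time to within $\eta:=2^{-b-2}K^{-n}$.

Draw a uniform variable $U$ to precision $\eta$, and invert the c.d.f. by binary search. The output agrees with exact inversion unless $U$ is within $2\eta$ of one of the $K^n$ values of the c.d.f. This event has probability at most $4\eta K^n=2^{-b}$. ∎
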